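\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\om}{\omega}

\title[Weak $\lambda$-sets without Hindman's theorem]
{A Weak $\lambda$-Set That Is Not a $\lambda$-Set,\\
without Hindman's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that $\pfrak=\cfrak$ implies the existence of a
weak $\lambda$-set that is not a $\lambda$-set. The result is due to
Osipov and Lipin and, independently, to Corral Rojas, Rodrigues, and
Ronchim. Both of their proofs depend on Hindman's theorem. Ours uses an
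increasing chain of topologies without isolated points on a countable
dense subset of Cantor space. It needs no Ramsey theory and no forcing
axiom, only the definitions of $\pfrak$ and $\bfrak$ and the inequality
$\pfrak\leq\bfrak$.
\end{abstract}
\maketitle

\section{Introduction and background}

A set of reals is a $\lambda$-set if each of its countable subsets is a
relative $G_\delta$. It is a \emph{weak $\lambda$-set} if, for any two
disjoint countable subsets, some relative $\Delta^0_2$ set contains the
first and misses the second. Rodrigues, Ronchim, and Szeptycki defined
the weaker property in their study of Isbell--Mr\'owka spaces, and asked
whether the two properties can consistently differ
\cite[Definition~4.1 and Question~4.6]{RRS}.

In November 2026, Osipov and Lipin~\cite[Theorem~1.1]{OL} showed that
they differ under $\pfrak=\cfrak$. Corral Rojas, Rodrigues, and
Ronchim~\cite[Section~4]{CRR} reached the same conclusion independently.
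Both proofs build a decreasing chain of block sequences with the help of
Hindman's finite-unions theorem~\cite{Hindman}. The proof in~\cite{OL}
also uses Bell's theorem on $\sigma$-centered posets~\cite{Bell}, which
is avoided in~\cite{CRR}.

We give an elementary proof of the theorem as formulated in~\cite{OL}.

\begin{theorem}\label{thm:main}
If $\pfrak=\cfrak$, then some $X\subseteq2^\om$ satisfies both of the
following.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item Whenever $A_0,A_1\subseteq X$ are countable and disjoint, $X$
      splits into two relative $\Delta^0_2$ sets $P_0\supseteq A_0$ and
      $P_1\supseteq A_1$.
\item Some countable subset of $X$ is not a relative $G_\delta$.
\end{enumerate}
So both Cantor space and the real line contain a weak $\lambda$-set that
is not a $\lambda$-set.
\end{theorem}

As in the earlier proofs, $X$ consists of a countable set $Q$ and points
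chosen along a recursion of length $\cfrak$, and the separators come
from countable compact covers. The difference lies in what is carried
through the recursion. In~\cite{OL}, one block sequence has to serve all
points of $Q$, and this is what calls for Hindman's theorem. We carry a
topology on $Q$, so each point may use its own convergent sequence. It
then suffices to split $Q$ into the closure of an open set and its
complement. Each stage treats an arbitrary pair of disjoint countable
subsets of $2^\om$, so we need neither a scale nor a separate study of
initial segments of $X$.

Two of the devices we use come from other contexts. Obtaining a closed
set without isolated points by deleting small neighborhoods of unwanted
points is familiar from constructions of gruff ultrafilters; see
Coplakova and Hart~\cite{CH} and Fern\'andez-Bret\'on and
Hru\v{s}\'ak~\cite[Section~3]{FH}. Refining a countable space of weight
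less than $\pfrak$ while keeping chosen sequences convergent is a known
way to build Fr\'echet--Urysohn spaces; see, for example,~\cite{BMZ}.

\section{Notation and two elementary lemmas}

Unless another topology is named, topological terms and the closure
$\overline U$ refer to $2^\om$. A relative $\Delta^0_2$ set is one that
is both $F_\sigma$ and $G_\delta$ in the given subspace. We write
$[a\upharpoonright n]$ for the clopen set of points that agree with $a$
below $n$, and $S\subseteq^*U$ when $S\setminus U$ is finite.

The cardinals $\pfrak$ and $\bfrak$ are used only through their defining
properties. Let $D$ be a countable set.
\begin{itemize}[leftmargin=2em]
\item If fewer than $\pfrak$ subsets of $D$ have all their finite
      intersections infinite, then some infinite $S\subseteq D$
      satisfies $S\subseteq^*U$ for each of these subsets $U$.
\item Given fewer than $\bfrak$ functions $D\to\om$, some
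      $f\colon D\to\om$ bounds each of them at all but finitely many
      points.
\end{itemize}
Recall that $\aleph_1\leq\pfrak\leq\bfrak\leq\cfrak$; see~\cite{Blass}.

The first lemma is a form of Rothberger's argument that sets of size
less than $\bfrak$ are $\lambda$-sets (see~\cite[Theorem~9.1]{vD}). The
second is the usual reduction argument for $F_\sigma$ sets, which also
appears in~\cite[Lemma~4.1]{OL}.

\begin{lemma}\label{lem:small}
Let $A\subseteq2^\om$ be countable, and let $\mathcal K$ be a family of
fewer than $\bfrak$ closed sets, each having finite intersection with
$A$. There are clopen sets $V_a\ni a$, for $a\in A$, such that each
$K\in\mathcal K$ meets $V_a$ for only finitely many $a$.
\end{lemma}
\begin{proof}
For $K\in\mathcal K$, choose $f_K\colon A\to\om$ with
$[a\upharpoonright f_K(a)]\cap K=\varnothing$ for all $a\in A\setminus K$.
Let $f$ bound each $f_K$ at all but finitely many points, and put
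$V_a=[a\upharpoonright f(a)]$. If $K$ meets $V_a$, then $a\in K$ or
$f(a)<f_K(a)$.
\end{proof}

\begin{lemma}[The covering test]\label{lem:cover}
Let $A_0,A_1$ be disjoint subsets of $X\subseteq2^\om$. Suppose $X$ is
covered by closed sets $L_n$, $n<\om$, each having finite intersection
with $A_0$ or with $A_1$. Then $X$ splits into relative $\Delta^0_2$
sets $P_0\supseteq A_0$ and $P_1\supseteq A_1$.
\end{lemma}
\begin{proof}
The sets $D_n=(X\cap L_n)\setminus\bigcup_{m<n}L_m$ partition $X$ into
relative $F_\sigma$ sets. For each $n$, choose $i$ with $D_n\cap A_i$
finite. Put this finite set into $P_i$ and the rest of $D_n$ into
$P_{1-i}$. Then $P_0\supseteq A_0$ and $P_1\supseteq A_1$ are
complementary $F_\sigma$ subsets of $X$.
\end{proof}

\section{Admissible topologies and their large sets}

Fix a countable dense set $Q\subseteq2^\om$. A topology $\tau$ on $Q$ is
\emph{admissible} if it contains the subspace topology, has no isolated
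points, and has a base of size less than $\pfrak$. Every nonempty
$\tau$-open set is then infinite. The subspace topology itself is
admissible.

A set $H\subseteq2^\om$ is \emph{$\tau$-large} if all but finitely many
points of $Q$ have a $\tau$-open neighborhood $U$ with
$\overline U\subseteq H$. A large set remains large when the topology is
refined. An open subset of $2^\om$ that omits only finitely many points
of $Q$ is $\tau$-large for every admissible $\tau$.

An infinite set $S\subseteq Q$ \emph{$\tau$-converges} to $q$ if
$S\subseteq^*U$ for every $\tau$-neighborhood $U$ of $q$. If $\tau$ is
admissible, such an $S$ also converges to $q$ in $2^\om$, so
$S\cup\{q\}$ is closed.

\begin{lemma}\label{lem:seq}
Let $\tau$ be admissible and $D\subseteq Q$. If every
$\tau$-neighborhood of $q$ has infinite intersection with $D$, then some
infinite $S\subseteq D$ $\tau$-converges to $q$.
\end{lemma}
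\begin{proof}
Apply the defining property of $\pfrak$ to the sets $U\cap D$, where $U$
ranges over a neighborhood base at $q$ of size less than $\pfrak$.
\end{proof}

\section{The refinement lemma}

The next lemma takes the place of Hindman's theorem.

\begin{lemma}[Refinement]\label{lem:refine}
Let $\tau$ be admissible, let $A_0,A_1\subseteq2^\om$ be disjoint and
countable, and let $E\subseteq2^\om$ have size less than $\bfrak$. There
are an admissible topology $\tau'$, generated by $\tau$ and countably
many further sets, and a $\tau'$-large set $H\supseteq E$ such that $H$
is a countable union of closed sets, each having finite intersection
with $A_0$ or with $A_1$.
\end{lemma}
\begin{proof}
Let $W$ be the $\tau$-interior of $Q\cap A_1$. Let $Q_0$ be the
$\tau$-closure of $W$, and put $Q_1=Q\setminus Q_0$. We claim that every
$\tau$-open neighborhood $U$ of a point $q\in Q_i$ has infinite
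intersection with $Q_i\setminus A_i$. For $i=0$, the set $U\cap W$ is
nonempty and $\tau$-open, hence infinite, and it lies in
$Q_0\setminus A_0$. For $i=1$, removing finitely many points from
$U\cap Q_1$ leaves a nonempty $\tau$-open set disjoint from $W$, and
such a set is not contained in $A_1$.

By Lemma~\ref{lem:seq}, for each $i<2$ and $q\in Q_i$ we can fix an
infinite set $S_q\subseteq Q_i\setminus A_i$ that $\tau$-converges to
$q$. For each $i<2$, apply Lemma~\ref{lem:small} to $A_i$ and the closed
sets
\[
S_q\cup\{q\}\quad(q\in Q_i),\qquad \{x\}\quad(x\in E).
\]
We obtain clopen sets $V_a\ni a$, for $a\in A_i$, such that each of
these closed sets meets only finitely many of them. For finite
$F\subseteq A_i$, put
\[
L_{i,F}=2^\om\setminus\bigcup_{a\in A_i\setminus F}V_a,
\qquad U_{i,F}=Q_i\cap L_{i,F}.
\]
Let $H$ be the union of the countably many sets $L_{i,F}$, and let
$\tau'$ be generated by $\tau$ and the sets $U_{i,F}$.

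Each $L_{i,F}$ is closed, and $L_{i,F}\cap A_i\subseteq F$. A point of
$E\cup Q_i$ belongs to $V_a$ for only finitely many $a\in A_i$, so it
belongs to some $L_{i,F}$. Hence $E\subseteq H$, and the sets $U_{i,F}$
cover $Q$. Since $\overline{U_{i,F}}\subseteq L_{i,F}\subseteq H$, the
set $H$ is $\tau'$-large.

The topology $\tau'$ still has a base of size less than $\pfrak$. To see
that it has no isolated points, we check that each $S_q$
$\tau'$-converges to $q$. It is enough to show that $q\in U_{i,F}$
implies $S_q\subseteq^*U_{i,F}$. We have $S_q\subseteq Q_i$, and $S_q$
meets $V_a$ for only finitely many $a\in A_i\setminus F$. Each such
$V_a$ is closed and omits $q$, so it contains only finitely many points
of $S_q$. Thus $S_q\setminus U_{i,F}$ is finite.
\end{proof}

\section{Common points below \texorpdfstring{$\mathfrak p$}{p}}

\begin{lemma}[The intersection lemma]\label{lem:meet}
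If $\tau$ is admissible, then any family $\mathcal H$ of fewer than
$\pfrak$ $\tau$-large sets has a common point.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:seq} with $D=Q$, each $q\in Q$ is the $\tau$-limit of
a one-to-one sequence $(s_q(j))_{j<\om}$ in $Q$. For $H\in\mathcal H$,
choose $\tau$-open sets $U^H_n$, $n<\om$, with
$\overline{U^H_n}\subseteq H$, that cover all but finitely many points
of $Q$. For a covered point $q$, let $r_H(q)$ be the least $n$ with
$q\in U^H_n$. This $U^H_n$ contains a tail of $s_q$. So there is
$f_H\colon Q\to\om$ such that, for every covered $q$,
\[
r_H(s_q(j))\leq r_H(q)\qquad\text{for all }j\geq f_H(q).
\]
As $\pfrak\leq\bfrak$, some $f\colon Q\to\om$ bounds each $f_H$ at all
but finitely many points. Recursively choose distinct
$q_0,q_1,\ldots\in Q$ so that $q_{k+1}=s_{q_k}(j)$ for some
$j\geq f(q_k)$. Let $x$ be a cluster point of $(q_k)_{k<\om}$ in the
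compact space $2^\om$.

Fix $H\in\mathcal H$. Since the $q_k$ are distinct, for all large $k$
the point $q_k$ is covered and $f(q_k)\geq f_H(q_k)$, whence
$r_H(q_{k+1})\leq r_H(q_k)$. So $r_H(q_k)$ is eventually equal to a
fixed $n$. Then a tail of $(q_k)_{k<\om}$ lies in $U^H_n$, and
$x\in\overline{U^H_n}\subseteq H$.
\end{proof}

\section{Construction and proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis gives $\pfrak=\bfrak=\cfrak$. Let
$(A_0^\alpha,A_1^\alpha,G_\alpha)_{\alpha<\cfrak}$ list all triples
consisting of two disjoint countable subsets of $2^\om$ and a $G_\delta$
set containing $Q$. We recursively choose an increasing chain of
admissible topologies $\tau_\alpha$, each generated by at most
$|\alpha|+\aleph_0$ sets, together with sets $H_\alpha$ and points
$x_\alpha$.

Let $\tau_0$ be the subspace topology. At a limit $\alpha<\cfrak$, let
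$\tau_\alpha$ have the base $\bigcup_{\beta<\alpha}\tau_\beta$. The
nonempty members of this base are infinite, and $\tau_\alpha$ is
generated by at most $|\alpha|<\pfrak$ sets, so it is admissible.

Given $\tau_\alpha$, apply Lemma~\ref{lem:refine} to $\tau_\alpha$, the
pair $A_0^\alpha,A_1^\alpha$, and the set
$E=Q\cup\{x_\beta:\beta<\alpha\}$. Call the resulting topology
$\tau_{\alpha+1}$ and the resulting set $H_\alpha$. Every $H_\beta$ with
$\beta\leq\alpha$ is $\tau_{\alpha+1}$-large. Also,
$G_\alpha\setminus Q$ is the intersection of countably many open sets,
each omitting at most one point of $Q$, and these open sets are
$\tau_{\alpha+1}$-large. Lemma~\ref{lem:meet} therefore provides a point
\[
x_\alpha\in(G_\alpha\setminus Q)\cap\bigcap_{\beta\leq\alpha}H_\beta .
\]

Put $X=Q\cup\{x_\alpha:\alpha<\cfrak\}$. Then $X\subseteq H_\alpha$ for
every $\alpha$. Indeed, $Q$ and the points $x_\beta$ with $\beta<\alpha$
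lie in $H_\alpha$ by the choice of $E$, and the remaining points were
chosen inside $H_\alpha$. Any pair of disjoint countable subsets of $X$
is $(A_0^\alpha,A_1^\alpha)$ for some $\alpha$. Lemma~\ref{lem:cover},
applied to the closed sets that make up $H_\alpha$, gives~(i).

Any $G_\delta$ subset of $2^\om$ containing $Q$ is some $G_\alpha$, so
it contains the point $x_\alpha\in X\setminus Q$. Hence $Q$ is not
$G_\delta$ in $X$, which proves~(ii). Both properties depend only on the
topology of $X$, and $2^\om$ embeds in $\mathbb R$.
\end{proof}

\section{The role of the hypothesis
\texorpdfstring{$\mathfrak p=\mathfrak c$}{p = c}}

The four lemmas of Sections~2--4 and the intersection lemma are theorems
of ZFC. The hypothesis serves only to keep the number of earlier stages
below $\pfrak$. Moreover, the defining property of $\pfrak$ is invoked
just once, in Lemma~\ref{lem:seq}. All other diagonalizations are
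instances of bounding.

Even so, $\bfrak=\cfrak$ alone does not suffice. Corral Rojas,
Rodrigues, and Ronchim proved that all weak $\lambda$-sets are
$\lambda$-sets when the splitting number $\sfrak$ is less than $\bfrak$
\cite[Theorem~B]{CRR}, and $\sfrak<\bfrak=\cfrak$ is consistent
\cite[Section~11]{Blass}. Their result also gives a negative answer to
the question in~\cite{OL} of whether ZFC proves that an example exists.

\section*{Use of generative AI}
This note, including its proofs, was written by Claude (Anthropic).

\end{document}
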